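\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[small]{titlesec}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}{\texorpdfstring{$\exists$}{E}Equality-OMv}
\newcommand{\Dom}{\texorpdfstring{$\exists$}{E}Dominance-OMv}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{Non-Boolean OMv: A Simpler Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hu and Polak proved that Online Boolean Matrix-Vector Multiplication (OMv) is equivalent, under subcubic reductions, to its equality, dominance, min-witness, min-max, and bounded monotone min-plus variants. We give a shorter, self-contained proof. Equality, dominance, and min-max each reduce to the Boolean problem in one step. For min-plus, one enumeration argument that uses only arrays and lists replaces the candidate sets, search trees, and range minimum queries of the original proof, and it treats all directions of monotonicity together. The running times are at least as good as before. As a supplement, we use the same enumeration to make the whole equivalence deterministic.
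\end{abstract}

\section{Introduction}

A dynamic algorithm has to answer each request before it sees the next one. The OMv Hypothesis~\cite{HKNS15} isolates this difficulty. It says that multiplying an $n\times n$ Boolean matrix by $n$ vectors, revealed one at a time, takes $n^{3-o(1)}$ time, and it implies tight lower bounds for many dynamic problems.

Hu and Polak~\cite{HP25} showed that the hypothesis does not change when the Boolean product is replaced with any of five more expressive products. Most of their proof is spent on the bounded monotone min-plus product. There they compute an approximate answer and then list the indices that come close to it, with a separate data structure argument for each of four directions of monotonicity. This raises a question:
\begin{center}
\emph{Is there one elementary reason why monotonicity helps, whatever its direction?}
\end{center}

\subsection{Our contributions}

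We give such a reason (Lemma~\ref{lem:list}), and we also shorten the other reductions. The result is a simpler proof of the following theorem; the problems are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Hu and Polak~\cite{HP25}]\label{thm:main}
If one of the six problems below has a truly subcubic algorithm, then each of them has one:
\begin{itemize}[nosep]
\item Boolean-OMv;
\item \Eq;
\item \Dom;
\item Min-Witness-OMv;
\item Min-Max-OMv;
\item Bounded Monotone Min-Plus-OMv.
\end{itemize}
The algorithm obtained for the last problem is allowed to be randomized.
\end{theorem}

The proof occupies Sections~\ref{sec:eq}--\ref{sec:remaining} and uses no outside results. Starting from an $O(n^{3-\eps})$-time algorithm for Boolean-OMv, the two proofs give the following bounds.
\begin{center}
\begin{tabular}{lll}
 & \cite{HP25} & this paper\\\hline
$\exists$Equality & $O(n^{3-\eps/2})$ & $O(n^{3-\eps/2})$\\
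$\exists$Dominance & $O(n^{3-\eps/2}\log n)$ & $O(n^{3-\eps/2})$\\
Min-Max, Min-Witness & $n^{3-\eps/4+o(1)}$ & $O(n^{3-\eps/3})$\\
Bounded Monotone Min-Plus & $O(n^{3-\eps/6}\log n)$, Monte Carlo & $O(n^{3-\eps/6})$, Las Vegas
\end{tabular}
\end{center}
Section~\ref{sec:det} is not needed for Theorem~\ref{thm:main}. It shows that the last sentence of the theorem can be deleted, by giving a deterministic $O(n^{3-\eps/15})$-time algorithm for the min-plus problem under the same assumption.

\subsection{Technical overview}

Figure~\ref{fig} shows the reductions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[p/.style={draw,rounded corners,inner sep=.45em,align=center,font=\small},
 a/.style={-Latex,thick},l/.style={font=\footnotesize}]
\node[p] (b) at (0,0) {Boolean};
\node[p] (e) at (4.2,1.2) {$\exists$Equality};
\node[p] (d) at (4.2,0) {$\exists$Dominance};
\node[p] (m) at (4.2,-1.2) {Min-Max};
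\node[p] (q) at (8.8,1.2) {Bounded Monotone\\Min-Plus};
\node[p] (w) at (8.8,-1.2) {Min-Witness};
\draw[a] (b) -- node[l,above,sloped] {Thm.~\ref{thm:eq}} (e);
\draw[a] (b) -- node[l,above,pos=.65] {Thm.~\ref{thm:eq}} (d);
\draw[a] (b) -- node[l,below,sloped] {Thm.~\ref{thm:minmax}} (m);
\draw[a] (e) -- node[l,above] {Thm.~\ref{thm:minplus}} (q);
\draw[a] (m) -- node[l,above] {Obs.~\ref{obs:wit}} (w);
\end{tikzpicture}
\caption{Subcubic algorithms propagate along the arrows. Observation~\ref{obs:bool} leads from every problem back to Boolean-OMv.}
\label{fig}
\end{figure}

\paragraph{Sorting into buckets.}
Hu and Polak reach min-max through a chain. They solve equality by separating frequent from rare values, dominance by decomposing numbers into bits, and min-max by two one-sided computations with dominance products. We use one device for all three problems: cut a sorted sequence into buckets, handle whole buckets with Boolean products, and scan at most two buckets directly.

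\paragraph{Sampling first.}
For min-plus, we begin by sampling a few columns and taking, in each row, the best sum that they offer. If the true minimum is only slightly smaller, equality products find it; this step comes from~\cite{HP25}. Otherwise we list the sums that are far below the sampled value. There are few of them, because few sums can beat the best of a random sample.

In this order of steps the threshold is known before the listing starts. Hence there is no approximate product to compute, no minimum to maintain, and no candidate set to measure. All that remains is to list the triples (row, column, query) that satisfy a given inequality between three rounded numbers. These numbers rarely change as we move in the monotone direction, so we test the inequality only where they do. It does not matter which of the three indices is moving.

\subsection{Related work}

We know of no earlier proof of Theorem~\ref{thm:main} other than~\cite{HP25}, but our ingredients have precedents in the static setting. Bucketing sorted columns is Matou\v{s}ek's method for the dominance product~\cite{Mat91}. Bucketing sorted rows appears in min-max product algorithms~\cite{VWY09,DP09}, and Duraj et al.~\cite{DKPV20} view the min-max product as intersecting prefixes of two sorted orders. Subtracting a sampled column is a form of Fredman's trick~\cite{Fre76}, used for structured min-plus products in~\cite{BGSV19,VX20,GPVX21,CVX23}. Grouping triples into segments with constant rounded entries, and passing to prefix minima, are techniques used by Chi, Duan, Xie, and Zhang~\cite{CDXZ22}. Their algorithm, like its derandomization by Jin, Park, Saha, and Xu~\cite{JPSX26}, counts witnesses by algebraic matrix multiplication, which a Boolean-OMv algorithm does not provide.

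Section~\ref{sec:det} uses recursion on rounded entries, as in~\cite{CDXZ22,JPSX26}. It also borrows an idea from the OMv algorithm of Larsen and Williams~\cite{LW17}: store a query whenever it involves many cells that no stored query involves.

\subsection{Open problems}

Our deterministic reduction loses more in the exponent than the randomized one, and we have not tried to close this gap. The question from~\cite{HP25}, whether counting variants of OMv reduce to Boolean-OMv, is not addressed by our arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $[n]:=\{1,\dots,n\}$. A \emph{cell} is a position $(i,k)$ in a matrix. Rounding of matrices and vectors is entrywise, and a constant sequence counts as monotone.

The reductions have an integer parameter $t=O(\sqrt n)$. To \emph{bucket} a sequence of $n$ numbers, sort its positions by value, breaking ties arbitrarily, and cut the sorted list into $t$ consecutive nonempty \emph{buckets} of size $O(n/t)$. The \emph{top} of a bucket is its largest value.

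\subsection{Problems}

\begin{definition}
In each problem we preprocess an $n\times n$ matrix $M$ and then receive vectors $v_1,\dots,v_n$ of length $n$. For each query $v=v_j$ we must output a vector $u=u_j$ before the next query arrives.
\begin{center}
\begin{tabular}{lll}
Problem & Entries & $u[i]$\\\hline
Boolean-OMv & $\{0,1\}$ & $1$ if $\exists k\colon M[i,k]=v[k]=1$, else $0$\\
\Eq & $\mathbb Z$ & $1$ if $\exists k\colon M[i,k]=v[k]$, else $0$\\
\Dom & $\mathbb Z$ & $1$ if $\exists k\colon M[i,k]\le v[k]$, else $0$\\
Min-Witness-OMv & $\{0,1\}$ & least $k$ with $M[i,k]=v[k]=1$, or $\infty$\\
Min-Max-OMv & $\mathbb Z$ & $\min_k\max\{M[i,k],v[k]\}$\\
Bounded Monotone Min-Plus-OMv & $[n]$ & $\min_k\,(M[i,k]+v[k])$
\end{tabular}
\end{center}
The last problem comes with one of eight promises: $M[i,k]$ is nondecreasing in $i$; $M[i,k]$ is nondecreasing in $k$; $v_j[k]$ is nondecreasing in $k$; $v_j[k]$ is nondecreasing in $j$; or one of these four with ``nonincreasing'' instead.\footnote{We assume that we know which promise holds. Otherwise, run one copy of the algorithm for each promise, and discard a copy as soon as the input violates its promise.}
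\end{definition}

\subsection{Running times}

Running times cover the preprocessing and all queries. \emph{Truly subcubic} means $O(n^{3-\eps})$ for a constant $\eps>0$; we may assume $\eps\le1$. When a reduction needs $q$ products per query, it runs $q$ \emph{instances} of the assumed algorithm side by side, each with its own fixed matrix and at most $n$ queries. Writing down their inputs and reading their outputs takes $O(qn^2)$ time, and all our sorting and binary searching takes $O(n^2\log n)$ time. Both costs are dominated by the bounds below.

We treat the assumed algorithm as error-free. If it has bounded error, replace each instance with a majority vote of $O(\log n)$ copies, at the price of a logarithmic factor.

\section{Reduction from \Eq{} and \Dom{} to Boolean-OMv}\label{sec:eq}

\begin{theorem}\label{thm:eq}
An $O(n^{3-\eps})$-time algorithm for Boolean-OMv yields $O(n^{3-\eps/2})$-time algorithms for \Eq{} and \Dom.
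\end{theorem}

\begin{proof}
Bucket every column of $M$. For $a\in[t]$, let $B_a[i,k]=1$ if and only if $i$ is in the $a$-th bucket of column $k$.

Given $v$, say that a cell $(i,k)$ \emph{matches} if $M[i,k]=v[k]$ (for dominance, if $M[i,k]\le v[k]$). The matching cells of a column are consecutive in its sorted order, and binary search locates them. They form some whole buckets and at most two fragments of buckets. Let $x_a[k]=1$ if and only if the whole $a$-th bucket of column $k$ matches. Then row $i$ has a matching cell exactly when $(B_ax_a)[i]=1$ for some $a$, or row $i$ occurs in a fragment. We compute the $t$ Boolean products and scan the fragments, which have $O(n/t)$ cells per column.

The total time is $O(tn^{3-\eps}+n^3/t)$. Take $t:=\lceil n^{\eps/2}\rceil$.
\end{proof}

\section{Reduction from Min-Max-OMv to Boolean-OMv}\label{sec:minmax}

\begin{theorem}\label{thm:minmax}
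An $O(n^{3-\eps})$-time algorithm for Boolean-OMv yields an $O(n^{3-\eps/3})$-time algorithm for Min-Max-OMv.
\end{theorem}

\begin{proof}
Bucket every row of $M$, and bucket each query $v$. Let $\overline M$ and $\overline v$ be obtained by raising every entry to the top of its bucket. For $a,b\in[t]$, one Boolean product of indicators tells us, for all $i$, whether the $a$-th bucket of row $i$ and the $b$-th bucket of $v$ share an index $k$. From these $t^2$ products we read off
\[\theta_i:=\min_k\max\{\overline M[i,k],\overline v[k]\}\ \ge\ u[i].\]

Suppose that $u[i]<\theta_i$, and let $k$ attain $u[i]$. Then
\[M[i,k]<\theta_i\le\overline M[i,k]\qquad\text{or}\qquad v[k]<\theta_i\le\overline v[k].\]
So $k$ lies in the first bucket of row $i$ whose top is at least $\theta_i$, or in the first such bucket of $v$. We therefore scan these at most two buckets, and output the smallest of $\theta_i$ and the values $\max\{M[i,k],v[k]\}$ seen there.

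The total time is $O(t^2n^{3-\eps}+n^3/t)$. Take $t:=\lceil n^{\eps/3}\rceil$.
\end{proof}

\section{Reduction from Bounded Monotone Min-Plus-OMv to \Eq}\label{sec:minplus}

\begin{theorem}\label{thm:minplus}
An $O(n^{3-\eps})$-time algorithm for \Eq{} yields an algorithm for Bounded Monotone Min-Plus-OMv that is always correct and runs in expected time\footnote{For a worst-case bound, run $\lceil\log_2n\rceil$ independent copies and stop each one when it exceeds twice the expected time bound. By Markov's inequality, some copy finishes with probability at least $1-1/n$. This is the guarantee stated in~\cite{HP25}.} $O(n^{3-\eps/3})$.
\end{theorem}

We work with triples $(i,k,j)$ consisting of a row, a column, and a query number, and write $s_j(i,k):=M[i,k]+v_j[k]$. One of the three indices is designated as the \emph{axis}. A \emph{line} is the sequence of triples obtained by increasing that index while the other two stay fixed.

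\begin{lemma}\label{lem:axis}
We may assume that, for a suitable axis, each of $M[i,k]$, $v_j[k]$, and $\min_{r\in R}s_j(i,r)$ is monotone along every line, for any fixed nonempty $R\subseteq[n]$.
\end{lemma}

\begin{proof}
Take as the axis the index named in the promise. If it is $i$ or $j$, all sums $s_j(i,r)$ move in the promised direction, hence so does their minimum, and we are done.

If it is $k$, the minimum is constant along lines, and one of the sequences $M[i,\cdot]$ and $v_j$ is monotone. Call it $x$ and the other one $y$. If $x$ is nondecreasing, replace $y[k]$ with $\min_{k'\le k}y[k']$, which makes $y$ monotone. This preserves $\min_k(x[k]+y[k])$, because $x[k]+y[k']\ge x[k']+y[k']$ for $k'\le k$. If $x$ is nonincreasing, use $k'\ge k$ instead. The replacement does not depend on the values of $x$, so it is done once for each row of $M$, or once for each query, in $O(n^2)$ total time.
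\end{proof}

\begin{lemma}\label{lem:list}
Fix an axis. Suppose we are given an $n\times n$ matrix $A$, followed by vectors $b_j,c_j$ in each of at most $n$ rounds $j=1,2,\dots$. Call a triple $(i,k,j)$ a \emph{hit} if
\[A[i,k]+b_j[k]\le c_j[i].\]
A \emph{run} is a maximal stretch of a line on which none of these three numbers changes. If every line has at most $L$ runs, then we can list the hits of each round during that round, in total time $O(n^2L+H)$, where $H$ is the total number of hits.
\end{lemma}

\begin{proof}
Test the first triple of every run. If it is not a hit, the run contains no hits, and we ignore it. Otherwise we walk along the run, reporting its triples, until one of the three numbers changes or the line ends. When the axis is $j$, the unfinished walks are kept in a list and each advances by one step per round. The walks take $O(H)$ time.

It remains to find the at most $n^2L$ first triples. A triple starts a run exactly when it starts a line, or it uses an entry of $A$, $b$, or $c$ that differs from the preceding entry along the axis. We find all such entries in $O(n^2)$ total time, by reading $A$ once and reading $b_j,c_j$ when they arrive. In each round we then go through the triples of that round that start a line or use such an entry. (A triple that uses several is processed only for the first of them, in the order $A,b,c$.) This takes constant time per run.
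\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minplus}]
Apply Lemma~\ref{lem:axis}. In the preprocessing, draw $t$ columns independently and uniformly at random, and let $R$ be the set of drawn columns. For each query compute, in $O(tn)$ time,
\[p_j[i]:=\min_{r\in R}s_j(i,r)\ \ge\ u_j[i].\]
The two steps below record some of the sums $s_j(i,k)$, and for each row $i$ we output the smallest recorded sum. We show that $u_j[i]$ is always recorded.

\step{Small gaps.} For each $r\in R$ and $\delta\in\{0,\dots,2t-1\}$, compute the $\exists$equality product of the matrix with entries $M[i,k]-M[i,r]$ and the vector with entries $v_j[r]-v_j[k]-\delta$. Its $i$-th entry is $1$ exactly when $s_j(i,k)=s_j(i,r)-\delta$ for some $k$, and then we record this sum. Thus $u_j[i]$ is recorded if $u_j[i]>p_j[i]-2t$.

\step{Large gaps.} Apply Lemma~\ref{lem:list} to
\[A:=\lfloor M/t\rfloor,\qquad b_j:=\lfloor v_j/t\rfloor,\qquad c_j:=\lfloor p_j/t\rfloor-2,\]
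and record $s_j(i,k)$ for every hit. Since $\lfloor s_j(i,k)/t\rfloor$ exceeds $A[i,k]+b_j[k]$ by $0$ or $1$,
\begin{equation}\label{eq:hit}
s_j(i,k)\le p_j[i]-2t\quad\Longrightarrow\quad(i,k,j)\text{ is a hit}\quad\Longrightarrow\quad s_j(i,k)<p_j[i].
\end{equation}
By the first implication, $u_j[i]$ is recorded if $u_j[i]\le p_j[i]-2t$.

\step{Running time.} Along a line, each of $A[i,k]$, $b_j[k]$, $c_j[i]$ is monotone and takes $O(n/t)$ values, so $L=O(n/t)$. To bound $H$, fix $i$ and $j$, and think of $k$ as one more uniformly random column. By symmetry, its sum is strictly smaller than the sums of all $t$ drawn columns with probability at most $1/(t+1)$. So the second implication in~\eqref{eq:hit} gives $\mathbb E[H]\le n^3/(t+1)$. (The answers are exact, so the queries cannot depend on $R$ through them.) With at most $2t^2$ instances of \Eq, the expected total time is $O(t^2n^{3-\eps}+n^3/t)$. Take $t:=\lceil n^{\eps/3}\rceil$.
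\end{proof}

\section{Remaining reductions}\label{sec:remaining}

The following encodings are standard or appear, up to small changes, in~\cite{HP25}. Each adds $O(n^2)$ time.

\begin{observation}\label{obs:wit}
Min-Witness-OMv reduces to Min-Max-OMv.
\end{observation}

\begin{proof}
In $M[i,k]$ and $v[k]$, replace $1$ with $k$ and $0$ with $n+1$. The min-max product gives the least witness, or $n+1$ if there is none.
\end{proof}

\begin{observation}\label{obs:bool}
Boolean-OMv reduces to each of the other five problems.
\end{observation}

\begin{proof}
For bits $x,y$, each of the conditions $2-x=y$ and $2-x\le y$ is equivalent to $x=y=1$. This handles equality and dominance. The least witness is finite exactly when the Boolean product is $1$. This handles min-witness and, by Observation~\ref{obs:wit}, min-max. For min-plus, set
\[M'[i,k]:=i+k-M[i,k],\qquad v'_j[k]:=n+1+j-k-v_j[k].\]
These entries lie in $[2n]$ and are monotone in each index. The $i$-th entry of the $j$-th min-plus product equals $n-1+i+j$ exactly when the Boolean one is $1$. Pad to dimension $2n$ by repeating the last row, column, vector coordinate, and query.
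\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Observation~\ref{obs:bool}, a truly subcubic algorithm for any of the six problems gives one for Boolean-OMv. Theorems~\ref{thm:eq}, \ref{thm:minmax}, \ref{thm:minplus} and Observation~\ref{obs:wit} then give one for each of the others.
\end{proof}

\section{A deterministic reduction from Bounded Monotone Min-Plus-OMv to Min-Max-OMv}\label{sec:det}

This supplementary section replaces the random columns with a few stored queries. Together with Theorem~\ref{thm:minmax}, it removes the randomization from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:det}
A deterministic $O(n^{3-\eps})$-time algorithm for Min-Max-OMv yields a deterministic $O(n^{3-\eps/5})$-time algorithm for Bounded Monotone Min-Plus-OMv.
\end{theorem}

\begin{proof}
Let $t:=\lceil n^{\eps/5}\rceil$ and $\Delta:=t^3$, write $\widehat x:=\lfloor x/\Delta\rfloor$, and allow entries in $\{0,\dots,n\}$. Apply Lemma~\ref{lem:axis}. Rounding preserves the monotonicity of the matrix and the queries, so the lemma also holds for $\widehat M,\widehat v_j$, with the same axis. We solve this rounded instance recursively; after $O(1/\eps)$ levels all entries are zero. So, at the cost of a constant factor, we may assume that each query arrives together with the numbers $w_j[i]:=\min_k(\widehat M[i,k]+\widehat v_j[k])$.

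Call a cell $(i,k)$ \emph{tight} for query $j$ if $\widehat M[i,k]+\widehat v_j[k]\le w_j[i]+1$. If $k$ attains $u_j[i]$, then $(i,k)$ is tight, because $\widehat M[i,k]+\widehat v_j[k]\le\lfloor u_j[i]/\Delta\rfloor\le w_j[i]+1$.

The algorithm stores some queries, and a cell is \emph{covered} if it is tight for a stored query. To answer query $j$, we minimize $s_j(i,k)$ in each row over the covered cells and the uncovered tight cells. If there were more than $n^2/t$ uncovered tight cells, we then store the query, which covers them for good. Hence fewer than $t$ queries are ever stored, and the number $H$ of uncovered tight cells, summed over all queries, is at most $n^3/t+n^2$.

\step{Covered cells.} A cell that is tight for a stored query $\ell$ satisfies $M[i,k]=\Delta w_\ell[i]-\Delta\widehat v_\ell[k]+d$ for some integer $0\le d<2\Delta$. On the cells with given $\ell$ and $d$,
\[s_j(i,k)=\bigl(\Delta w_\ell[i]+d\bigr)+\bigl(v_j[k]-\Delta\widehat v_\ell[k]\bigr).\]
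The first bracket depends only on the row. The second defines a vector with entries in $[-n,n]$. Its minimum over these cells, in every row, is its min-max product with the matrix that has $-n$ on these cells and $n+1$ elsewhere; the result $n+1$ means that the row has no such cell. So we start $2\Delta$ instances of Min-Max-OMv whenever we store a query, $O(t^4)$ in total.

\step{Uncovered tight cells.} These are the hits in Lemma~\ref{lem:list} when $b_j:=\widehat v_j$, $c_j:=w_j+1$, and $A$ is $\widehat M$ with the covered cells overwritten by $2n+2$. We restart the listing whenever a query is stored. Between restarts, the three numbers at $(i,k,j)$ are determined by $\widehat M[i,k]$ and by $\widehat v_\ell[k]$ and $w_\ell[i]$, where $\ell$ is $j$ or a stored query. These are $O(t)$ quantities, each monotone along every line and taking $O(n/\Delta)$ values. Thus $L=O(tn/\Delta)$, and all the listings together take $O(t\cdot n^2L+H)=O(n^3/t)$ time.

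\smallskip
The total time is $O(t^4n^{3-\eps}+n^3/t)=O(n^{3-\eps/5})$.
\end{proof}

\end{document}
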